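\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\title{Vacuum formation in first-order mean field games and the planning problem in dimension two and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, in every dimension $d\ge2$, first-order mean field games with a local, strictly increasing coupling can create an open empty region from smooth, strictly positive data. This happens for every coupling that is finite at zero density and every uniformly convex Hamiltonian with bounded Hessian, including the quadratic one. It happens both in the planning problem and with a terminal cost of power type. The examples have a short horizon and form an open set of data. Hence the blow-up of the coupling at zero density, which Mimikos-Stamatopoulos and Mu\~noz showed to be unnecessary for classical solvability when $d=1$, can be neither removed nor weakened when $d\ge2$. This answers their question. The proof rests on a convexity property forced by the absence of vacuum, which in the quadratic case is destroyed by congestion.
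\end{abstract}

\noindent\textit{\small MSC: 35Q89, 35B65, 35J70, 49Q22.}\\
\textit{\small Keywords: vacuum; Hamilton--Jacobi equations; degenerate elliptic equations; calibrated curves; optimal transport with congestion.}

\tableofcontents

\section{Introduction}

This paper determines whether the one-dimensional regularity theory for first-order mean field games (MFG) with local coupling survives in higher dimensions. On $Q_T=\T^d\times(0,T)$ we consider the system with a terminal cost,
\begin{equation}\tag{MFG}\label{MFG}
\begin{cases}
-u_t+H(Du)=f(m)&\text{in }Q_T,\\
m_t-\dv(m\,DH(Du))=0&\text{in }Q_T,\\
m(\cdot,0)=m_0,\quad u(\cdot,T)=g(m(\cdot,T))&\text{in }\T^d,
\end{cases}
\end{equation}
and the planning problem,
\begin{equation}\tag{MFGP}\label{MFGP}
\begin{cases}
-u_t+H(Du)=f(m)&\text{in }Q_T,\\
m_t-\dv(m\,DH(Du))=0&\text{in }Q_T,\\
m(\cdot,0)=m_0,\quad m(\cdot,T)=m_T&\text{in }\T^d.
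\end{cases}
\end{equation}
Here $H$ is convex, $f$ and $g$ are strictly increasing, and $m_0,m_T$ are strictly positive probability densities.

Such systems go back to Lasry and Lions \cite{LL} and to Huang, Malham\'e and Caines \cite{HMC}. Lions \cite{Lions} observed that eliminating $m$ leaves an elliptic equation for $u$ in space-time, which degenerates where $m$ vanishes. Following this approach, Mu\~noz \cite{Mu1,Mu2} and Porretta \cite{Po} obtained classical solutions in any dimension under the blow-up condition
\begin{equation}\label{blowup}
\lim_{m\to0^+}f(m)=-\infty.
\end{equation}
Mimikos-Stamatopoulos and Mu\~noz \cite[Thm.~1.1]{MSM} proved that \eqref{blowup} is superfluous when $d=1$, and asked whether it can be removed or significantly weakened when $d>1$. The one-dimensional theory has since been extended to compactly supported densities \cite{CMP}, with optimal regularity at the free boundary \cite{Mu3}. In higher dimensions there is a well developed theory of weak solutions \cite{CG,GMST,OPS,GU}, but to our knowledge the question has remained open, even for $H(p)=\frac12|p|^2$ and $f(m)=m$.

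Our main result answers it in the negative, for every coupling that violates \eqref{blowup}. Assumptions (H) and (F), and the notion of weak solution, are stated in Section \ref{sec:ass}.

\begin{thm}\label{main}
Let $d\ge2$, and assume (H) and (F), so that $f(0)$ is finite. There exists $T_0>0$ such that the following statements hold for each $0<T<T_0$.
\begin{enumerate}[label=(\roman*)]
\item There is a nonempty set of pairs $(m_0,m_T)$ of continuous, strictly positive probability densities, open for the uniform topology, for which every weak solution to \eqref{MFGP} satisfies $m=0$ a.e.\ in some nonempty open subset of $Q_T$.
\item Let $g(m)=m^\kappa$, with $\kappa>0$ sufficiently small. The same conclusion holds for \eqref{MFG}, for a nonempty open set of continuous, strictly positive probability densities $m_0$.
\end{enumerate}
In both cases the data may be taken to be trigonometric polynomials, and no classical solution exists.
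\end{thm}

Combined with the known existence theorems, this gives a complete criterion for classical solvability. We state it for the model Hamiltonian.

\begin{cor}\label{dichotomy}
Let $H(p)=\frac12|p|^2$, and let $f\in C^4(0,\infty)$ satisfy $f'>0$, $m|f''|\le Cf'$ and $\liminf_{m\to\infty}mf'(m)>0$. The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item \eqref{MFG} has a classical solution for every $T>0$, every $g\in C^4(0,\infty)$ with $g'>0$, and every smooth, strictly positive probability density $m_0$.
\item Either $d=1$ or \eqref{blowup} holds.
\end{enumerate}
\end{cor}

Theorem \ref{main} has two limitations. First, the horizon is short and, in (ii), the terminal cost is chosen by us. We do not know whether vacuum can form for every $T$ and every $g$. (For $H=\frac12|p|^2$, rescaling time shows that (i) holds for any given $T$ with the coupling $\varepsilon f$, provided that $\varepsilon<T_0^2/T^2$.) Second, we do not treat the non-separated Hamiltonians allowed in \cite{MSM}.

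The proof argues by contradiction. If there is no vacuum, every point of space-time lies on an optimal trajectory. This property persists when the data degenerate so that one region of the torus contains only two small sources of players. It then forces a convexity property of $u(\cdot,T)$ at any point that is reached from both sources.

When $H$ is not quadratic, this property fails for the reason discovered by Loeper \cite{Lo} in optimal transport, namely the failure of the condition of Ma, Trudinger and Wang \cite{MTW}. Section \ref{sec:convex} adapts his argument, which in turn has a precursor in Caffarelli's example \cite{Caf}. When $H$ is quadratic there is no such obstruction in optimal transport, and a new one has to come from the coupling. Each source is then a small crowd, which expands rapidly at first. A slow player leaving it must stay ahead of the crowd, so that the last, straight part of the trajectory appears to originate well outside the source. For fast players the effect is negligible. We show that this is incompatible with the required convexity.

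Among the other ingredients, the monotonicity inequality is that of \cite{LL}. Upper bounds on $m$ are known from displacement convexity \cite{GS,LS}, and we give a different proof that applies to weak solutions. Our equicontinuity estimate is an elementary relative of the one in \cite{Car}. The rigidity of Hamilton--Jacobi solutions for which every point lies on a complete characteristic was studied in \cite{BCJS}.

Section \ref{sec:ass} lists the assumptions and normalizes the problem. Section \ref{sec:upper} bounds the density from above. In Section \ref{sec:limit} we define the data and pass to the limit. Section \ref{sec:convex} proves the convexity property and treats non-quadratic Hamiltonians. Section \ref{sec:quad} treats the quadratic Hamiltonian and concludes the proofs.

\subsection*{Notation}
We write $Du$ for the spatial gradient, $w^+=\max(w,0)$, and $e_1,\dots,e_d$ for the standard basis. The open ball of center $a$ and radius $\varrho$ is $B_\varrho(a)$, and $B_\varrho=B_\varrho(0)$. The Lagrangian is $L(v)=\sup_p\{-p\cdot v-H(p)\}$, and the \emph{action} of a curve $\gamma$ is $\int L(\dot\gamma)\,dt$. A classical solution is one in $C^2(\overline{Q_T})\times C^1(\overline{Q_T})$.

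\section{Assumptions}\label{sec:ass}

The following hypotheses are in force from now on, together with $d\ge2$. Here $C_0\ge1$ is a constant.
\begin{itemize}
\item[(H)] $H\in C^2(\R^d)$ and $C_0^{-1}I\le D^2H\le C_0I$.
\item[(F)] $f\in C([0,\infty))\cap C^1((0,\infty))$ and $f'>0$ on $(0,\infty)$.
\end{itemize}

\begin{defn}\label{weak}
A pair $(u,m)$ is a \emph{weak solution} to \eqref{MFG} or \eqref{MFGP} if:
\begin{enumerate}[label=(\roman*)]
\item $u$ is Lipschitz on $\overline{Q_T}$, $m\in L^\infty(Q_T)$ is nonnegative, and $t\mapsto m(\cdot,t)$ is weakly-$*$ continuous on $[0,T]$;
\item $-u_t+H(Du)\le f(m)$ a.e., with equality a.e.\ in $\{m>0\}$;
\item the continuity equation holds in the sense of distributions, and the initial and terminal conditions hold a.e.
\end{enumerate}
\end{defn}

By mollification, the continuity equation may be tested against Lipschitz functions. A classical solution is a weak solution. If $m_0>0$, its density is everywhere positive, because $m$ solves a linear ODE along the characteristics.

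No existence result is used in the proof of Theorem \ref{main}. We note, however, that for \eqref{MFG} weak solutions with Lipschitz $u$ are constructed in \cite[Thm.~1.2 and Sec.~5]{Mu1}, under hypotheses that cover $H=\frac12|p|^2$, $f=m^\theta$, $g=m^\kappa$ and smooth positive $m_0$. For the corresponding gradient estimate in the planning problem, see \cite{Lions,Po}.

\medskip
We now normalize the problem. Replacing $x$ by $x-tDH(0)$, and adding a multiple of $T-t$ to $u$, we may assume that
\[
H(0)=0,\qquad DH(0)=0,\qquad f(0)=0.
\]
Then $L\in C^2$, $L(0)=0$, $DL(0)=0$ and $C_0^{-1}I\le D^2L\le C_0I$. Next, set $N=1/T$ and replace $(u,m)$ by $(Nu(x/N,t/N)-N,\ m(x/N,t/N))$. This does not change $H$ or $f$. Finally, if $H$ is a quadratic form, a linear change of the space variable makes it $\frac12|p|^2$.

We therefore work on
\[
Q=\X\times(0,1),\qquad \X=\R^d/N\Gamma,
\]
where $\Gamma$ is a fixed lattice and $N$ is a large real number. The densities have mean value one, and we still write $m_T$ for the final one. The terminal condition in \eqref{MFG} becomes $u(\cdot,1)=g(m(\cdot,1))$ with $g(m)=N(m^\kappa-1)$. In particular,
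\begin{equation}\label{Gk}
m(\cdot,1)=G_\kappa(u(\cdot,1)),\qquad\text{where }G_\kappa(s)=(1+s/N)^{1/\kappa},\quad s\ge-N.
\end{equation}

\section{Comparison and estimates on the density}\label{sec:upper}

Let $(u,m)$ and $(\tilde u,\tilde m)$ satisfy parts (i) and (ii) of Definition \ref{weak}. Set $w=u-\tilde u$, $j=-mDH(Du)$ and $\tilde j=-\tilde mDH(D\tilde u)$. With $E=-u_t+H(Du)$, and $\tilde E$ defined likewise, part (ii) gives
\[
(m-\tilde m)(E-\tilde E)\ge(m-\tilde m)(f(m)-f(\tilde m)).
\]
Since $w_t=H(Du)-H(D\tilde u)-(E-\tilde E)$, the uniform convexity of $H$ yields, a.e.,
\begin{equation}\label{mono}
(m-\tilde m)w_t+(j-\tilde j)\cdot Dw\le-\cQ,\qquad
\cQ:=(m-\tilde m)(f(m)-f(\tilde m))+\frac{m+\tilde m}{2C_0}|Dw|^2\ge0.
\end{equation}
Suppose that $m_t+\dv j=0$ and $\tilde m_t+\dv\tilde j\ge0$ in a cylinder with time interval $(0,\tau)$, and that $w^+$ vanishes on its lateral boundary, if there is one. Testing with $w^+$, we obtain
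\begin{equation}\label{comp}
\iint_{\{w>0\}}\cQ+\int w^+(m-\tilde m)\Big|_{t=\tau}\le\int w^+(m-\tilde m)\Big|_{t=0}.
\end{equation}

\begin{prop}\label{upper}
Let $(u,m)$ be a weak solution with $m_0\le M$ and, in the case of \eqref{MFGP}, $m_T\le M$. Then $m\le M$. Moreover, with $K=f(M)$ and $u$ lifted to $\R^d$,
\begin{equation}\label{subK}
u(x,s)\le u(y,t)+(t-s)\Big(L\Big(\frac{y-x}{t-s}\Big)+K\Big),\qquad 0\le s<t\le1.
\end{equation}
\end{prop}

\begin{proof}
For \eqref{MFG}, apply \eqref{comp} with $\tilde u=g(M)+K(1-t)$ and $\tilde m=M$. At $t=1$, the function $w^+(m-M)$ is nonnegative, and it is positive where $m>M$. Hence $m(\cdot,1)\le M$ for both problems.

Fix $M'>M$ and set $K'=f(M')$. For $s<t$, let
\[
\Phi(x,s,y,t)=u(x,s)-u(y,t)-(t-s)\Big(L\Big(\frac{y-x}{t-s}\Big)+K'\Big).
\]
Suppose that $\Delta=\sup\Phi>0$. As $u$ is periodic and Lipschitz, the supremum is attained at some point $(x_0,s_0,y_0,t_0)$ with $s_0<t_0$.

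\emph{Step 1: every such point has $s_0>0$ and $t_0<1$.} Assume that $s_0=0$. The function $\phi=u+\Delta-\Phi(\cdot,\cdot,y_0,t_0)$ is $C^2$ near $(x_0,0)$, touches $u$ from above there, and solves $-\phi_t+H(D\phi)=K'$. On $B_\varrho(x_0)\times[0,\eta/(2A)]$, define
\[
\tilde u=\phi+|x-x_0|^2+\eta t-At^2-\delta',\qquad \tilde m=f^{-1}(-\tilde u_t+H(D\tilde u)).
\]
The argument of $f^{-1}$ equals $K'-\eta+2At+O(\varrho)$. So if $\eta$ and $\varrho$ are small, then $\tilde m$ is $C^1$, close to $M'$, and larger than $M$. We have $\tilde m_t=(2A+O(1))/f'(\tilde m)$, while $\dv\tilde j$ is bounded independently of $A$. Thus $\tilde m_t+\dv\tilde j>0$ for large $A$. For small $\delta'>0$, $w^+$ vanishes on the side and the top of the cylinder, and $w(x_0,0)=\delta'$. The right side of \eqref{comp} is then negative and the left side is not, which is absurd. Replacing $(u,m,H)$ by $(-u(x,1-t),m(x,1-t),H(-p))$ excludes $t_0=1$ in the same way.

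\emph{Step 2: contradiction.} Let $z=y_0-x_0$ and $\tau=t_0-s_0$. On $\X\times[0,1-\tau]$, define
\[
\tilde u(x,t)=u(x+z,t+\tau)+\tau(L(z/\tau)+K')+\Delta-\delta',\qquad \tilde m(x,t)=m(x+z,t+\tau).
\]
By Step 1, if $\delta'>0$ is small, the open set $O=\{w>0\}$ stays away from $t=0$ and $t=1-\tau$. It contains $(x_0,s_0)$. By \eqref{comp}, $\cQ=0$ a.e.\ in $O$. Therefore, a.e.\ in $O\cap\{m>0\}$, we have $m=\tilde m$ and $Dw=0$, and hence also $w_t=0$. Testing the continuity equation with $tw^+$ gives $\iint mw^+=0$.

Thus $-u_t+H(Du)\le0$ a.e.\ in $O$. By mollification, $u(x_0,s_0)\le u(x_0+hz/\tau,s_0+h)+hL(z/\tau)$ for small $h>0$. It follows that $\Phi(x_0+hz/\tau,s_0+h,y_0,t_0)\ge\Delta+hK'$, a contradiction.

We conclude that $\Phi\le0$, and letting $M'\downarrow M$ proves \eqref{subK}. Differentiating \eqref{subK} gives $-u_t+H(Du)\le K$ a.e., so $m\le M$.
\end{proof}

\section{The data and the limit problem}\label{sec:limit}

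\subsection{The data}

Let $20\ell$ be the length of a shortest nonzero vector of $\Gamma$. We identify $B_{5\ell N}$ with its image in $\X$, where distances are Euclidean, and set $\Omega=B_{\ell N}$. Fix a smooth radial function $0\le\varphi\le1$ that is positive exactly on $B_1$.

Most of the mass is stored far from $\Omega$. Let $S_*$ be the closed ball of center $3\ell Ne_1$ and radius $\ell N/(10C_0)$. Let $\rho_*$ be the translated and dilated copy of $\varphi$ with support $S_*$, multiplied by a constant so as to have mean value one on $\X$. The numbers
\[
M=2+\max\rho_*,\qquad K=f(M)
\]
do not depend on $N$.

The rest of the data is described by a \emph{configuration}, which will be chosen independently of $N$. It consists of points $a_+,a_-,y_0,y_1,y_2\in\R^d$, a radius $r\ge0$, and levels $\lambda_\pm\le0$. The \emph{sources} $S_\pm=\{|x-a_\pm|\le r\}$ are required to be disjoint. If $r>0$, we require that they contain no $y_i$, and we set $\rho_\pm=\varphi((\cdot-a_\pm)/r)$. If $r=0$, we set $\rho_\pm=0$. In both cases $\mu=\int\rho_\pm$. For \eqref{MFGP} we always take $\lambda_\pm=0$.

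For small $\kappa>0$, let
\[
\varphi_\kappa=\frac{\varphi(\cdot/\kappa)}{\kappa^d\int\varphi},\qquad \delta=\kappa^{d+1},\qquad \delta_\pm=\delta\,G_\kappa(\lambda_\pm),\qquad \epsilon=e^{-1/\kappa^2},
\]
and define
\begin{align*}
m_0^\kappa&=c_\kappa\rho_*+\rho_++\rho_-+\delta_+\varphi_\kappa(\cdot-a_+)+\delta_-\varphi_\kappa(\cdot-a_-)+\epsilon,\\
m_T^\kappa&=c_\kappa\rho_*+\rho_++\rho_-+\tfrac{\delta}4\varphi_\kappa(\cdot-y_0)+\tfrac{3\delta}2\varphi_\kappa(\cdot-y_1)+\tfrac{\delta}4\varphi_\kappa(\cdot-y_2)+\epsilon.
\end{align*}
The constant $c_\kappa\in[\frac12,1]$ is chosen so that the mean value is one, and $m_T^\kappa$ is used only for \eqref{MFGP}. We say that continuous data of mean value one are \emph{$\kappa$-admissible} if their uniform distance to these functions is less than $\epsilon$. Such data are strictly positive and bounded by $M$. As $\kappa\to0$, they converge uniformly to $\rho=c\rho_*+\rho_++\rho_-$, where $c=\lim c_\kappa$.

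We will show that, for a suitable configuration and each large $N$, the following hypothesis is contradictory.
\begin{itemize}
\item[(A)] There are $\kappa_k\to0$ and weak solutions $(u^k,m^k)$, with $\kappa_k$-admissible data, such that no $m^k$ vanishes a.e.\ in a nonempty open subset of $Q$.
\end{itemize}
From here until the proof of Theorem \ref{main} we assume (A). The number $N$ is fixed and large in terms of the configuration, and we omit the index $k$ on $\kappa,\delta,\delta_\pm,\epsilon$.

\subsection{Compactness}

A curve $\gamma\in H^1([0,1];\X)$ is \emph{calibrated} for a continuous function $u$ if
\begin{equation}\label{calib}
u(\gamma(s),s)-u(\gamma(t),t)\ge\int_s^tL(\dot\gamma)\qquad\text{for all }s<t.
\end{equation}
We use the superposition principle \cite[Thm.~8.2.1]{AGS}. It states that a nonnegative, weakly continuous solution of a continuity equation with a bounded Borel velocity field is the family of time marginals of a finite measure on $C([0,1];\X)$, concentrated on the integral curves of the field. Let $\Pi^k$ be such a measure for $m^k$ and the field $-DH(Du^k)$.

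\begin{prop}\label{compact}
For \eqref{MFGP}, normalize $u^k(0,0)=0$. Along a subsequence, $u^k\to u$ uniformly on $\overline Q$, $\Pi^k\to\Pi$ narrowly, and $m^k(\cdot,t)\to m(\cdot,t)$ weakly-$*$ for each $t$. Let $\cS=\supp\Pi$, and let $\Sigma\subset\overline Q$ be the support of $m$. Then:
\begin{enumerate}[label=(\roman*)]
\item For every $H^1$ curve $\gamma$ and all $s<t$,
\begin{equation}\label{sub}
u(\gamma(s),s)-u(\gamma(t),t)\le\int_s^t\big(L(\dot\gamma(\tau))+K\,\mathbf 1_\Sigma(\gamma(\tau),\tau)\big)\,d\tau.
\end{equation}
\item Every point of $\overline Q$ lies on the graph of a curve calibrated for $u$. Such curves are affine while their graph avoids $\Sigma$.
\item The curves calibrated for $u$ form a compact set, and any sequence $\gamma^k\in\supp\Pi^k$ has a subsequence converging uniformly to one of them. The curves of $\cS$ are calibrated, and $\Sigma$ is the union of their graphs.
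\end{enumerate}
\end{prop}

\begin{proof}
By Fubini's theorem and Definition \ref{weak}, for $\Pi^k$-a.e.\ $\gamma$ and a.e.\ $t$,
\[
\tfrac{d}{dt}u^k(\gamma(t),t)=-L(\dot\gamma(t))-f(m^k(\gamma(t),t))\le-L(\dot\gamma(t)).
\]
By lower semicontinuity of the action, every curve in $\supp\Pi^k$ is calibrated for $u^k$. By \eqref{subK}, the action of calibrated curves is bounded independently of $k$. So these curves lie in a fixed compact subset of $C([0,1];\X)$, and $\iint m^k|Du^k|^2$ is bounded. The union of the graphs of the curves in $\supp\Pi^k$ is compact, and $m^k=0$ a.e.\ outside of it. By (A), this union is all of $\overline Q$.

We next show that the $u^k$ are equicontinuous. Let $t\le\frac23$ and $0<\tau\le\frac14$. Take a calibrated curve $\gamma$ through $(x,t)$, lifted to $\R^d$, and put $y=\gamma(t+\tau)$. Then
\[
u^k(x,t)\ge u^k(y,t+\tau)+\tau L\big((y-x)/\tau\big),
\]
and $|y-x|$ is bounded. Let $|x'-x|+|t'-t|\le h\le\tau/2$. Applying \eqref{subK} between $(x',t')$ and $(y,t+\tau)$, we get
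\[
u^k(x',t')-u^k(x,t)\le C_\tau h+2K\tau,
\]
where $C_\tau$ does not depend on $k$. For $t\ge\frac13$, following $\gamma$ backward gives the same bound for $u^k(x,t)-u^k(x',t')$. Two nearby points both satisfy $t\le\frac23$ or both satisfy $t\ge\frac13$, and their roles can be exchanged. This proves equicontinuity.

The $u^k$ are also bounded, either by the normalization or because $-N\le u^k(\cdot,1)\le N(M^\kappa-1)$. The stated convergences follow, as do (iii) and the first claim of (ii).

Since $m^k\to0$ in $L^1$ locally outside $\Sigma$, and $0\le m^k\le M$, the same is true of $f(m^k)$. Mollify the inequality $-u^k_t+H(Du^k)\le f(m^k)$, using the convexity of $H$, and integrate along $\gamma$. Let $k\to\infty$, and then remove the mollification. As $\Sigma$ is closed, this gives \eqref{sub} for $0<s<t<1$, and the general case follows by continuity. Finally, \eqref{calib} and \eqref{sub} show that, away from $\Sigma$, a short arc of a calibrated curve has no more action than its chord. It is therefore affine.
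\end{proof}

From now on, ``calibrated'' refers to the limit $u$. By \eqref{sub}, a calibrated curve whose endpoints lie in a ball $B_R$ has action at most $2C_0R^2+K$. If $R$ does not depend on $N$, the curve stays in $\Omega$, and we regard it as a curve in $\R^d$.

\subsection{Origin of the trajectories}

We say that $y$ is \emph{reached from} a compact set $S$ if some calibrated curve has $\gamma(0)\in S$ and $\gamma(1)=y$. The points reached from $S$ form a closed set. Proposition \ref{compact}(iii) has the following consequence. If no calibrated curve goes from $S$ to a compact set $S'$, then, for large $k$, $\Pi^k$ carries no mass from a fixed neighborhood of $S$ to a fixed neighborhood of $S'$.

We also note that the initial mass outside $S_*$ and the $\kappa$-neighborhoods of $S_\pm$ is $O(\epsilon)$.

\begin{lem}\label{lemMFG}
In the case of \eqref{MFG}, the following hold.
\begin{enumerate}[label=(\roman*)]
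\item $-N\le u(\cdot,1)\le0$, $u(\cdot,0)\le K$, and $u(\gamma(1),1)=0$ for every $\gamma\in\cS$. No calibrated curve starting in $S_*$ meets $\Omega$.
\item Every $y\in\Omega$ with $u(y,1)>-N$ is reached from $S_+\cup S_-$.
\item Let $r=0$. Some point $y$ with $u(y,1)\ge\lambda_\pm$ is reached from $a_\pm$. If $y\in\Omega$ is not reached from $a_\mp$, then $u(y,1)\le\lambda_\pm$.
\end{enumerate}
\end{lem}

\begin{proof}
The bounds on $u$ follow from $0\le m^k\le M$ and \eqref{subK}. By \eqref{Gk}, $m(\cdot,1)$ vanishes on the open set $\{u(\cdot,1)<0\}$, so the curves of $\cS$ end where $u(\cdot,1)=0$. Calibrated curves have action at most $K+N$, while a curve joining $S_*$ to $\Omega$ has action at least $(\ell N)^2/(2C_0)$. This proves (i).

For the rest we use that, if $-N<s<s'$, then
\[
\epsilon=o(\delta G_\kappa(s))\qquad\text{and}\qquad G_\kappa(s)=o(\delta G_\kappa(s')).
\]
If $u(y,1)>s>-N$, then for large $k$ each small ball $B$ around $y$ has final mass at least $|B|G_\kappa(s)$. This is much larger than $\epsilon$, and none of it comes from $S_*$. This proves (ii). If $r=0$ and $y$ is not reached from $a_\mp$, the final mass of a small enough $B$ is at most $\delta_\pm+O(\epsilon)$, so $s\le\lambda_\pm$. Finally, if $-N<s<\lambda_\pm$, the final mass of $\{u(\cdot,1)\le s\}$ is $o(\delta_\pm)$. So some point with $u(y,1)\ge s$ is reached from $a_\pm$. Letting $s\uparrow\lambda_\pm$ completes the proof of (iii).
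\end{proof}

\begin{lem}\label{lemMFGP}
In the case of \eqref{MFGP}, the following hold.
\begin{enumerate}[label=(\roman*)]
\item The curves of $\cS$ that start in $S_*$ end in $S_*$ and do not meet $\Omega$. The others start and end in $S_+\cup S_-$. If one of them goes from $S_\pm$ to $S_\mp$, then another goes from $S_\mp$ to $S_\pm$.
\item Each $y_i$ is reached from $S_+\cup S_-$.
\item If $y_1$ is not reached from $S_\mp$, then $r>0$ and some calibrated curve goes from $S_\mp$ to $S_\pm$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $W=\overline{B_R}$ contain the sources and the $y_i$ in its interior, with $R$ independent of $N$. Suppose that one calibrated curve goes from $x\in S_*$ to $y\in W$, and another from $x'\in W$ to $y'\in S_*$. By \eqref{calib} and \eqref{sub},
\[
\frac{(\ell N)^2}{C_0}\le[u(x,0)-u(y',1)]+[u(x',0)-u(y,1)]\le\frac{(\ell N)^2}{50C_0}+2C_0R^2+2K,
\]
which is false for large $N$. Thus, for large $k$, the mass carried by $\Pi^k$ between $S_*$ and $W$ is zero in one of the two directions. The initial and final masses of $S_*$ differ by $O(\epsilon)$, and the initial and final masses outside $S_*\cup W$ are $O(\epsilon)$. So the mass carried in the other direction is $O(\epsilon)=o(\delta)$. This gives (ii).

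It also shows that no curve of $\cS$ goes from $S_*$ to $W$ or from $W$ to $S_*$. A calibrated curve with both endpoints in $S_*$ has action at most $(\ell N)^2/(50C_0)+K$, so it does not meet $\Omega$. The last claim of (i) follows from $m(\cdot,0)=m(\cdot,1)=\rho$.

Suppose that $y_1$ is not reached from $S_-$. The $\kappa$-neighborhood of $S_+$ has initial mass $\mu+\delta+o(\delta)$, and it sends at least $\frac32\delta-o(\delta)$ to $B_\kappa(y_1)$. Hence $\mu>0$, and it sends at most $\mu-\frac12\delta+o(\delta)$ to $S_+$. The final mass of $S_+$ is at least $\mu$, and the deficit can only come from the $\kappa$-neighborhood of $S_-$. This proves (iii), the other sign being symmetric.
\end{proof}

For both problems, it follows that
\begin{equation}\label{smallmass}
\int_\Omega m(x,t)\,dx\le2\mu\quad\text{for all }t,\qquad\text{and}\qquad \Sigma\cap(\Omega\times[0,1])=\emptyset\quad\text{if }r=0.
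\end{equation}

\section{A convexity property and non-quadratic Hamiltonians}\label{sec:convex}

The next proposition is the consequence of (A) that we will contradict. It is the analogue, in our setting, of Loeper's connectedness of the contact set \cite{Lo}.

\begin{prop}\label{convex}
Let $y\in\Omega$ with $(y,1)\notin\Sigma$, and suppose that two calibrated curves end at $y$ with final velocities $v_+$ and $v_-$. Let $v$ be such that $DL(v)$ lies on the segment $[DL(v_-),DL(v_+)]$. If the segments joining $(y-v,0)$ to $(y,1)$ and to $(y',1)$ avoid $\Sigma$, then
\[
u(y',1)\ge u(y,1)+L(v)-L(v+y'-y).
\]
\end{prop}

\begin{proof}
Fix $\tau_0>0$ so small that both curves are affine and avoid $\Sigma$ on $[1-\tau_0,1]$. For $z$ near $y$, \eqref{sub} and \eqref{calib} give
\begin{align*}
u(z,1)&\ge u(y-\tau_0v_\pm,1-\tau_0)-\tau_0L\Big(v_\pm+\frac{z-y}{\tau_0}\Big)\\
&\ge u(y,1)-DL(v_\pm)\cdot(z-y)-\frac{C_0}{2\tau_0}|z-y|^2.
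\end{align*}
Taking a convex combination, we may replace $DL(v_\pm)$ by $DL(v)$ in the last line.

Let $\tau>0$ be small. By Proposition \ref{compact}(ii), there is a calibrated curve $\gamma$ through $(y-\tau v,1-\tau)$. On $[1-\tau,1]$ it stays within $O(\sqrt\tau)$ of $y$, so it is affine there. With $z=\gamma(1)$, we obtain
\begin{align*}
u(y,1)+\tau L(v)&\ge u(y-\tau v,1-\tau)\ge u(z,1)+\tau L\Big(v+\frac{z-y}{\tau}\Big)\\
&\ge u(y,1)+\tau L(v)+\Big(\frac1{2C_0\tau}-\frac{C_0}{2\tau_0}\Big)|z-y|^2.
\end{align*}
For small $\tau$ this forces $z=y$, so $\gamma$ has final velocity $v$. The line $t\mapsto y-(1-t)v$ avoids $\Sigma$, and therefore $\gamma$ coincides with it on all of $[0,1]$. Hence
\[
u(y,1)+L(v)\le u(y-v,0)\le u(y',1)+L(v+y'-y).\qedhere
\]
\end{proof}

The following algebraic lemma is elementary and may well be known.

\begin{lem}\label{algebra}
If $H$ is not a quadratic form, there are $\xi\ne0$, $v_+\ne v_-$ and $v$, with $DL(v)\in[DL(v_-),DL(v_+)]$, such that
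\begin{equation}\label{violate}
L(v+\xi)-L(v)<\min_\pm\big(L(v_\pm+\xi)-L(v_\pm)\big).
\end{equation}
\end{lem}

\begin{proof}
Let $V=(DL)^{-1}$ and $\Phi_\xi(q)=L(V(q)+\xi)-L(V(q))$. If the conclusion fails, every superlevel set of every $\Phi_\xi$ is closed and convex. Since $\Phi_\xi(q)\ge q\cdot\xi$, each of these sets contains a half-space with normal $\xi$. It is therefore invariant under translations orthogonal to $\xi$. So $\Phi_\xi(q)$ depends only on $q\cdot\xi$. Replace $\xi$ by $h\xi$ and let $h\to0$. With $A(q)=D^2L(V(q))$, we find that $A(q)\xi\cdot\xi$ depends only on $q\cdot\xi$.

Let $e$ be a unit vector and, using $d\ge2$, let $e'$ be a unit vector orthogonal to it. The parallelogram identity for $A(se+te')$ and the vectors $e,e'$ takes the form
\[
\alpha_+(s+t)+\alpha_-(s-t)=2\alpha(s)+2\tilde\alpha(t).
\]
All four functions are bounded and continuous, and $\alpha(q\cdot e)=A(q)e\cdot e$. Applying $\partial_s\partial_t$ in the sense of distributions gives $\alpha_+''(s+t)=\alpha_-''(s-t)$. Hence $\alpha_\pm$ are polynomials and, being bounded, they are constant. Then $\alpha$ is constant too. As $e$ was arbitrary, $D^2L$ is constant, so $H$ is a quadratic form.
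\end{proof}

\begin{prop}\label{nonquad}
If $H$ is not a quadratic form, then for each of the two problems there is a configuration for which (A) fails for all large $N$.
\end{prop}

\begin{proof}
With the vectors of Lemma \ref{algebra}, choose
\[
r=0,\qquad a_\pm=-v_\pm,\qquad y_1=0,\qquad y_0=y_2=\xi.
\]
By \eqref{smallmass}, $\Sigma$ does not meet $\Omega\times[0,1]$. It suffices to show that
\begin{equation}\label{claim}
0\text{ is reached from both }a_+\text{ and }a_-,\text{ and }\xi\text{ is reached from one of them.}
\end{equation}
Indeed, the two curves ending at $0$ are then affine, with velocities $v_\pm$. If $\xi$ is reached from $a_+$, say, then
\[
u(\xi,1)\le u(a_+,0)-L(v_++\xi)\le u(0,1)+L(v_+)-L(v_++\xi).
\]
Proposition \ref{convex} gives $u(\xi,1)\ge u(0,1)+L(v)-L(v+\xi)$, and the two inequalities contradict \eqref{violate}.

For \eqref{MFGP}, \eqref{claim} follows from Lemma \ref{lemMFGP}. For \eqref{MFG}, we must still choose $\lambda_\pm$. Let
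\[
c_\pm=L(v_\pm)-\max\{L(v_+),L(v_-)\},\qquad \theta_\pm(y)=c_\pm-L(y-a_\pm),
\]
so that $\theta_+(0)=\theta_-(0)$, and set
\[
\lambda_\pm=\max\{\theta_\pm(y):\ \theta_\pm(y)\ge\theta_\mp(y)\}\le0.
\]
The gradient of $\theta_+-\theta_-$ never vanishes, so $\lambda_\pm$ is also the supremum of $\theta_\pm$ on $\{\theta_\pm>\theta_\mp\}$.

Write $u(a_\pm,0)=c_\pm+h_\pm$. For $y$ in a ball independent of $N$, \eqref{sub} gives
\[
u(y,1)\ge\theta_\pm(y)+h_\pm,
\]
with equality if and only if $y$ is reached from $a_\pm$. We claim that $h_+=h_-=0$.

Suppose that $h_+\le h_-$. By Lemma \ref{lemMFG}(iii), a point $y$ with $u(y,1)\ge\lambda_+$ is reached from $a_+$. The curve has action at most $K-\lambda_+$, so $y$ is bounded independently of $N$. From $\theta_+(y)+h_+=u(y,1)\ge\theta_-(y)+h_-$ we get $\theta_+(y)\ge\theta_-(y)$. Hence $\theta_+(y)\le\lambda_+$, and $h_+\ge0$. By symmetry, $\min(h_+,h_-)\ge0$ in all cases.

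Suppose now that $h_+\ge h_-$. Take $y$ with $\theta_+(y)>\theta_-(y)$ and $\theta_+(y)$ arbitrarily close to $\lambda_+$. Then $u(y,1)>\theta_-(y)+h_-$, so $y$ is not reached from $a_-$. Lemma \ref{lemMFG}(iii) gives $\theta_+(y)+h_+\le\lambda_+$, and thus $h_+\le0$. By symmetry, $\max(h_+,h_-)\le0$, which proves the claim.

In particular $u(\cdot,1)>-N$ at $0$ and at $\xi$. By Lemma \ref{lemMFG}(ii), each of these points is reached from one of the sources. Since $\theta_+(0)=\theta_-(0)$, the origin is reached from both.
\end{proof}

\section{The quadratic Hamiltonian}\label{sec:quad}

In this section $H(p)=\frac12|p|^2$ and $L(v)=\frac12|v|^2$. Let $F(s)=\int_0^sf$, and define
\[
\bar\mu=\frac1{|B_7|}\int\varphi,\qquad C_*=2+\frac{(196+2K)\bar\mu}{F(\bar\mu)},\qquad b=\min\Big\{\frac18,\frac1{4C_*}\Big\}.
\]
The configuration is
\[
a_\pm=\pm be_1,\qquad \lambda_\pm=0,\qquad y_i=\eta_ie_2,\qquad(\eta_0,\eta_1,\eta_2)=\Big(2b,\ 3b,\ 3b+\frac1r\Big).
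\]
The radius $r>0$ is chosen small, depending only on the constants fixed so far and on $f$, and $N$ is chosen large afterwards. We write $o(1)$ for quantities that tend to zero with $r$, uniformly in $N$.

We first show that the two crowds stay small and that crossing them is cheap.

\begin{lem}\label{small}
There is a number $\omega=o(1)$ such that
\begin{equation}\label{cheap}
u(x,0)-u(y,1)\le\tfrac12|x-y|^2+\omega\qquad\text{for all }x,y\in B_{\ell N-1}.
\end{equation}
Moreover, the following hold.
\begin{enumerate}[label=(\roman*)]
\item The part of $\Sigma$ over $\Omega$ is $\Sigma_+\cup\Sigma_-$, where $\Sigma_\pm$ is compact and
\[
S_\pm\times\{0\}\subset\Sigma_\pm\subset B_{b/4}(a_\pm)\times[0,1].
\]
\item There is $\sigma\in[-b/4,b/4]$ such that each point $z_i=y_i+\sigma e_1$ is reached from $S_+\cup S_-$, and $z_1$ is reached from both sources.
\end{enumerate}
\end{lem}

\begin{proof}
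Given $0<\eta<1$, choose $C_\eta$ such that $f(s)\le\eta+C_\eta s$ on $[0,M]$. For $z\in B_\eta$, the path $(1-t)x+ty+\min(t,1-t)z$ has action $\frac12|x-y|^2+\frac12|z|^2$. Integrate the Hamilton--Jacobi inequality for $u^k$ along these paths, average in $z$, and let $k\to\infty$. By \eqref{smallmass}, \eqref{cheap} holds with the error
\[
\frac{\eta^2}2+\int_0^1\min\Big\{K,\ \eta+\frac{2C_\eta\mu}{|B_{\eta\min(t,1-t)}|}\Big\}\,dt.
\]
Let $\omega$ be the infimum of this quantity over $\eta$. Since $\mu=o(1)$, we have $\omega=o(1)$.

Consider \eqref{MFGP}. Suppose that one calibrated curve goes from $x\in S_-$ to $x'\in S_+$, and another from $x''\in S_+$ to a point $y\in S_-\cup\{y_1\}$. By \eqref{calib} and \eqref{cheap},
\[
\tfrac12|x-x'|^2+\tfrac12|x''-y|^2\le\tfrac12|x-y|^2+\tfrac12|x''-x'|^2+2\omega.
\]
As $|x''-y|\ge|x-y|-o(1)$, this gives $2b^2\le o(1)$, which is false for small $r$. The same holds with the signs exchanged. Lemma \ref{lemMFGP} now yields (ii) with $\sigma=0$. It also shows that the curves of $\cS$ starting in $S_\pm$ end in $S_\pm$. By \eqref{cheap} their action is $o(1)$, and (i) follows.

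Consider \eqref{MFG}. By \eqref{cheap} and Lemma \ref{lemMFG}(i), $u(\cdot,0)\le\omega$ on $S_\pm$. Each point of $S_\pm$ is the origin of a curve of $\cS$, and such a curve ends where $u(\cdot,1)=0$. Hence $u(\cdot,0)\ge0$ on $S_\pm$, and these curves have action at most $\omega$. This proves (i).

For $|\sigma|\le b/4$ and $z=y_i+\sigma e_1$, \eqref{cheap} gives
\[
u(z,1)\ge-\tfrac12\min_\pm|z-a_\pm|^2-\omega>-N,
\]
so $z$ is reached from $S_+\cup S_-$. If $z=y_1+\frac b4e_1$ were reached from $S_-$, we would have $u(z,1)\le-\frac12|z-a_-|^2+o(1)$. This is impossible, because $|z-a_-|^2-|z-a_+|^2=b^2$. Likewise, $y_1-\frac b4e_1$ is not reached from $S_+$. The points of the segment between these two that are reached from $S_+$, and those reached from $S_-$, thus form two nonempty closed sets that cover it. These sets must intersect, which proves (ii).
\end{proof}

For the next three lemmas, fix a sign such that $z_0$ is reached from the corresponding source. Denote its center by $a$, and the corresponding set $\Sigma_\pm$ by $\Sigma_a$. Let $\zeta\ge0$ be a smooth function, radial about $a$, equal to $1$ on $B_{b/3}(a)$ and supported in $B_{b/2}(a)$. The support of $D\zeta$ avoids $\Sigma$, and $\iint m^k|Du^k|^2$ is bounded. By the Cauchy--Schwarz inequality,
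\begin{equation}\label{cutoff}
\iint|D\zeta|\,m^k|Du^k|\to0.
\end{equation}

\begin{lem}\label{radial}
The set $\Sigma_a$, and the restriction of $u$ to it, are invariant under orthogonal transformations of $x$ about $a$.
\end{lem}

\begin{proof}
Let $\cR$ be such a transformation. The pair $(\tilde u^k,\tilde m^k)=(u^k\circ\cR,m^k\circ\cR)$ solves the two equations over $B_{b/2}(a)$. Let $w^k=u^k-\tilde u^k$, and test both continuity equations with $\zeta w^k$. By \eqref{mono},
\[
\iint\zeta\cQ^k\le\int\zeta w^k(m^k-\tilde m^k)\Big|_{t=0}-\int\zeta w^k(m^k-\tilde m^k)\Big|_{t=1}+\iint w^kD\zeta\cdot(j^k-\tilde j^k).
\]
The first term tends to zero because $\rho$ is radial in $B_{b/2}(a)$, and the last one does so by \eqref{cutoff}. The integral at $t=1$ tends to zero for \eqref{MFGP}, and is nonnegative for \eqref{MFG}. Thus $\iint\zeta\cQ^k\to0$, uniformly in $\cR$.

Let $Z=B_{b/3}(a)\times(0,1)$. Since $f$ is strictly increasing and $m^k\le M$, it follows that $m^k-\tilde m^k\to0$ in $L^2(Z)$, uniformly in $\cR$. If $\bar m^k$ is the spherical average of $m^k$, then $m^k-\bar m^k\to0$ in $L^2(Z)$. Hence $m$ is radial in $Z$, and $\Sigma_a$ is invariant.

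Integrating $\frac12|Du^k|^2\le K+u^k_t$ shows that $Du^k$ is bounded in $L^2$. Therefore
\[
\iint_Z\bar m^k|Dw^k|\le\iint_Zm^k|Dw^k|+\|m^k-\bar m^k\|_{L^2(Z)}\|Dw^k\|_{L^2(Z)}\to0.
\]
The function $w^k$ has mean zero on each sphere about $a$, and these spheres are connected. Poincar\'e's inequality on them gives $\iint_Z\bar m^k|w^k|\to0$. In the limit, $\iint_Zm\,|u-u\circ\cR|=0$, so $u=u\circ\cR$ on $\Sigma_a$.
\end{proof}

The next lemma shows that the crowd expands at a speed that does not vanish with $r$. This is the effect of congestion that is absent from optimal transport.

\begin{lem}\label{expand}
There is a point $(x,t)\in\Sigma_a$ with $t\le C_*r$ and $|x-a|\ge7r$.
\end{lem}

\begin{proof}
Let $\tau=C_*r$, so that $2r\le\tau<1$. Suppose that, up to time $\tau$, the set $\Sigma_a$ lies over $B=B_{7r}(a)$. Given $x,x'\in B$, move from $x$ to a point of $\partial B$ in time $r$, wait there, and move to $x'$ during $[\tau-r,\tau]$. The speed is at most $14$, and waiting costs nothing. By \eqref{sub},
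\[
u(x,0)-u(x',\tau)\le(196+2K)r.
\]
On the other hand, testing the continuity equation with $\zeta u^k$ and using \eqref{cutoff}, we get
\[
\int\zeta um\Big|_{t=0}-\int\zeta um\Big|_{t=\tau}=\lim_{k\to\infty}\int_0^\tau\!\!\int\zeta m^k\big(\tfrac12|Du^k|^2+f(m^k)\big)\ge\liminf_{k\to\infty}\int_0^\tau\!\!\int_BF(m^k).
\]
For each $t\le\tau$, $\zeta m(\cdot,t)$ has mass $\mu=\bar\mu|B|$ and is concentrated on $B$. So the left side is at most $(196+2K)r\mu$. By Jensen's inequality, the right side is at least $\tau\mu F(\bar\mu)/\bar\mu$. This contradicts the definition of $C_*$.
\end{proof}

We now define
\[
\psi(\eta)=u(\sigma e_1+\eta e_2,1)+\tfrac12\eta^2.
\]
For a trajectory that ends at $\sigma e_1+\eta e_2$, the slope $\psi'(\eta)$ is formally the $e_2$-coordinate of the point where its final tangent line meets $t=0$. The following estimate says that, for slow players, this apparent origin lies outside the source.

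\begin{lem}\label{slope}
We have $\psi(\eta_1)-\psi(\eta_0)\ge3r(\eta_1-\eta_0)$.
\end{lem}

\begin{proof}
Let $\varrho_i=|z_i-a|$ for $i=0,1$. Then $2b\le\varrho_0<\varrho_1\le4b$ and $\varrho_1^2-\varrho_0^2=\eta_1^2-\eta_0^2=5b^2$. In particular, $\varrho_1-\varrho_0\ge\frac12(\eta_1-\eta_0)$. Let $e=(z_1-a)/\varrho_1$. Since $e\cdot e_2\ge\frac34$, the half-line $a+\R_+e$ misses $B_{b/4}(-a)$. Define
\[
\beta=\max\Big\{\frac{|x-a|-t\varrho_1}{1-t}:\ (x,t)\in\Sigma_a,\ t<1\Big\}.
\]
The maximum exists because the quotient tends to $-\infty$ uniformly as $t\to1$. By Lemma \ref{expand} and $4bC_*\le1$, we have $\beta\ge6r$. Let $(x_*,s)$ be a maximum point with $s$ as large as possible, and let $X\in\cS$ pass through it. Let $Y$ be a calibrated curve from the source centered at $a$ to $z_0$. Set
\[
\varrho=\max\{|X(s)-a|,\ |Y(s)-a|\}\ge(1-s)\beta+s\varrho_1.
\]
By the choice of $\beta$ and $s$, the segment from $(a+\varrho e,s)$ to $(z_1,1)$ avoids $\Sigma$ after time $s$. Hence
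\begin{equation}\label{up}
u(a+\varrho e,s)\le u(z_1,1)+\frac{(\varrho_1-\varrho)^2}{2(1-s)}.
\end{equation}
We claim that
\begin{equation}\label{down}
u(a+\varrho e,s)\ge u(z_0,1)+\frac{(\varrho_0-\varrho)^2}{2(1-s)}.
\end{equation}

\textbf{Case 1:} $\varrho=|Y(s)-a|$. Let $t_0$ be the last time in $[0,s]$ at which $(Y(t),t)\in\Sigma_a$. The curve $\hat Y=a+|Y-a|e$ satisfies $|\dot{\hat Y}|\le|\dot Y|$. By Lemma \ref{radial}, it avoids $\Sigma$ on $(t_0,s]$, and $u(\hat Y(t_0),t_0)=u(Y(t_0),t_0)$. By \eqref{sub} and \eqref{calib},
\[
u(\hat Y(s),s)\ge u(Y(t_0),t_0)-\tfrac12\int_{t_0}^s|\dot Y|^2\ge u(Y(s),s)\ge u(z_0,1)+\tfrac12\int_s^1|\dot Y|^2,
\]
which implies \eqref{down}.

\textbf{Case 2:} $\varrho=|X(s)-a|>|Y(s)-a|$. As $|Y(1)-a|>|X(1)-a|$, there is a time $t_1\in(s,1)$ at which $X$ and $Y$ are equidistant from $a$. By Lemma \ref{radial}, $u(a+\varrho e,s)=u(X(s),s)$ and $u(X(t_1),t_1)=u(Y(t_1),t_1)$. Both curves are calibrated, so
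\[
u(a+\varrho e,s)\ge u(z_0,1)+\tfrac12\int_s^{t_1}|\dot X|^2+\tfrac12\int_{t_1}^1|\dot Y|^2.
\]
Along these two arcs, the distance to $a$ varies continuously from $\varrho$ to $\varrho_0$. This gives \eqref{down} again.

Let $\bar\varrho=\frac12(\varrho_0+\varrho_1)$, and note that $\varrho\ge(1-s)\beta+s\bar\varrho$. From \eqref{up} and \eqref{down},
\[
u(z_1,1)-u(z_0,1)\ge(\varrho_1-\varrho_0)\frac{\varrho-\bar\varrho}{1-s}\ge(\varrho_1-\varrho_0)\beta-\tfrac12(\eta_1^2-\eta_0^2).
\]
Therefore $\psi(\eta_1)-\psi(\eta_0)\ge(\varrho_1-\varrho_0)\beta\ge3r(\eta_1-\eta_0)$.
\end{proof}

\begin{prop}\label{quad}
For the configuration of this section, with $r$ small, (A) fails for all large $N$, for both problems.
\end{prop}

\begin{proof}
Take $r$ so small that $2\omega<b^2/4$. The point $z_2$ is reached from some $x\in S_+\cup S_-$. By \eqref{calib} and \eqref{cheap},
\[
u(z_2,1)+\tfrac12|z_2-x|^2\le u(x,0)\le u(z_1,1)+\tfrac12|z_1-x|^2+\omega.
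\]
Since $x\cdot e_2\le r$ and $\omega\le1=r(\eta_2-\eta_1)$, we deduce that
\begin{equation}\label{far}
\psi(\eta_2)-\psi(\eta_1)\le2r(\eta_2-\eta_1).
\end{equation}

Let $Y_\pm$ be calibrated curves from points $x_\pm\in S_\pm$ to $z_1$, and let $\bar v_\pm=z_1-x_\pm$, so that $|\bar v_\pm|\le4b$. By \eqref{cheap},
\[
\int_0^1|\dot Y_\pm-\bar v_\pm|^2\le2\omega<\frac{b^2}4.
\]
Thus $Y_+$ stays within $b/2$ of the segment $[x_+,z_1]$. That segment lies in $\{x\cdot e_1\ge-b/4\}$, so $Y_+$ avoids $\Sigma_-$. After its last visit to $\Sigma_+$, it moves with a constant velocity $v_+$, for a time $\tau$, from $\{x\cdot e_1>3b/4\}$ to $z_1$. Hence $v_+\cdot e_1<0$ and $\tau|v_+|\ge b/2$. Together with $\tau|v_+-\bar v_+|^2\le b^2$, this gives $|v_+-\bar v_+|^2\le2b|v_+|$, and so $|v_+|\le8b\le1$. In the same way, the final velocity of $Y_-$ satisfies $v_-\cdot e_1>0$ and $|v_-|\le1$.

Some convex combination $v$ of $v_+$ and $v_-$ is therefore orthogonal to $e_1$. The segments from $z_1-v$ to $z_0$, $z_1$ and $z_2$ lie in $\Omega\cap\{x\cdot e_1=\sigma\}$, and there is no point of $\Sigma$ over this set. Proposition \ref{convex}, with $y=z_1$ and $y'=z_i$, yields
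\[
\psi(\eta_i)\ge\psi(\eta_1)+p\,(\eta_i-\eta_1)\quad\text{for }i=0,2,\qquad\text{where }p=\eta_1-v\cdot e_2.
\]
For $i=0$, Lemma \ref{slope} gives $p\ge3r$. For $i=2$, \eqref{far} gives $p\le2r$. This is a contradiction.
\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{nonquad} and \ref{quad}, for each of the two problems there are a configuration and a number $N_0$ such that (A) fails for every $N>N_0$. Fix such an $N$. Then, for all sufficiently small $\kappa$, every weak solution with $\kappa$-admissible data has a density that vanishes a.e.\ in some nonempty open set. The $\kappa$-admissible data are strictly positive and form a nonempty open set. Undoing the normalizations of Section \ref{sec:ass} proves (i) and (ii), with $T_0$ the smaller of the two values of $1/N_0$.

Trigonometric polynomials of integral one are dense among continuous functions of integral one, so the data may be taken to be of this form. A classical solution would be a weak solution with $m>0$ everywhere, so none exists.
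\end{proof}

\begin{proof}[Proof of Corollary \ref{dichotomy}]
For these $H$, $f$, $g$ and $m_0$, a classical solution exists by \cite[Thm.~1.1(ii)]{MSM} if $d=1$, and by \cite[Thm.~1.1]{Mu1} if \eqref{blowup} holds. If $d\ge2$ and \eqref{blowup} fails, then $f$ extends continuously to $0$ and satisfies (F). Theorem \ref{main}(ii) then shows that (a) is false.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e. \emph{Gradient flows in metric spaces and in the space of probability measures}. 2nd ed., Birkh\"auser, 2008.
\bibitem{BCJS} E. N. Barron, P. Cannarsa, R. Jensen and C. Sinestrari. Regularity of Hamilton--Jacobi equations when forward is backward. \emph{Indiana Univ. Math. J.} 48, 1999.
\bibitem{Caf} L. A. Caffarelli. The regularity of mappings with a convex potential. \emph{J. Amer. Math. Soc.} 5, 1992.
\bibitem{Car} P. Cardaliaguet. A note on the regularity of solutions of Hamilton--Jacobi equations with superlinear growth in the gradient variable. \emph{ESAIM Control Optim. Calc. Var.} 15, 2009.
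\bibitem{CG} P. Cardaliaguet and P. J. Graber. Mean field games systems of first order. \emph{ESAIM Control Optim. Calc. Var.} 21, 2015.
\bibitem{CMP} P. Cardaliaguet, S. Mu\~noz and A. Porretta. Free boundary regularity and support propagation in mean field games and optimal transport. \emph{J. Math. Pures Appl.} 190, 2024.
\bibitem{GS} D. Gomes and T. Seneci. Displacement convexity for first-order mean-field games. arXiv:1807.07090.
\bibitem{GU} D. Gomes and M. \"U\c{c}er. Existence and structure for first-order time-dependent mean-field games with local couplings. arXiv:2606.28378.
\bibitem{GMST} P. J. Graber, A. R. M\'esz\'aros, F. J. Silva and D. Tonon. The planning problem in mean field games as regularized mass transport. \emph{Calc. Var. Partial Differential Equations} 58, 2019.
\bibitem{HMC} M. Huang, R. P. Malham\'e and P. E. Caines. Large population stochastic dynamic games: closed-loop McKean--Vlasov systems and the Nash certainty equivalence principle. \emph{Commun. Inf. Syst.} 6, 2006.
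\bibitem{LL} J.-M. Lasry and P.-L. Lions. Mean field games. \emph{Jpn. J. Math.} 2, 2007.
\bibitem{LS} H. Lavenant and F. Santambrogio. Optimal density evolution with congestion: $L^\infty$ bounds via flow interchange techniques and applications to variational mean field games. arXiv:1705.05658.
\bibitem{Lions} P.-L. Lions. Courses at the Coll\`ege de France.
\bibitem{Lo} G. Loeper. On the regularity of solutions of optimal transportation problems. \emph{Acta Math.} 202, 2009.
\bibitem{MTW} X.-N. Ma, N. S. Trudinger and X.-J. Wang. Regularity of potential functions of the optimal transportation problem. \emph{Arch. Ration. Mech. Anal.} 177, 2005.
\bibitem{MSM} N. Mimikos-Stamatopoulos and S. Mu\~noz. Regularity and long time behavior of one-dimensional first-order mean field games and the planning problem. arXiv:2204.06474.
\bibitem{Mu1} S. Mu\~noz. Classical and weak solutions to local first-order mean field games through elliptic regularity. \emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire} 39, 2022.
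\bibitem{Mu2} S. Mu\~noz. Classical solutions to local first-order extended mean field games. \emph{ESAIM Control Optim. Calc. Var.} 29, 2023.
\bibitem{Mu3} S. Mu\~noz. Optimal regularity at the free boundary in one-dimensional first-order mean field games. arXiv:2605.06871.
\bibitem{OPS} C. Orrieri, A. Porretta and G. Savar\'e. A variational approach to the mean field planning problem. \emph{J. Funct. Anal.} 277, 2019.
\bibitem{Po} A. Porretta. Regularizing effects of the entropy functional in optimal transport and planning problems. \emph{J. Funct. Anal.} 284, 2023.
\end{thebibliography}

\end{document}
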